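# Rig groupoids model all connective ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a multiplicative form of Thomason's theorem and show that non-invertible morphisms are unnecessary. Every connective $E_\infty$-ring spectrum is the $K$-theory of an ordinary groupoid with a sum and a distributive symmetric product. This realization extends to an equivalence of homotopy theories. The same holds for $E_1$- and $E_2$-rings, and for algebras over any coloured operad whose spaces of operations are 1-types.

## 1. Introduction

Thomason [Th] proved that symmetric monoidal categories model all connective spectra, and Mandell [Man] constructed an inverse $K$-theory functor. Johnson and Yau [JY1] extended the theorem to multicategories, motivated by multiplicative structure. The $K$-theory of a category with a sum and a distributive product is a ring spectrum [May, EM, GGN]. We determine which ring spectra arise this way.

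**Previous results.** The strongest multiplicative results I know concern Mandell's functor from $\Gamma$-categories to permutative categories.

- Johnson and Yau [JY2] showed that it is a non-symmetric multifunctor but not a symmetric one. See also Elmendorf [El].
- Yau [Ya] showed that it is pseudo symmetric, and so preserves pseudo symmetric $E_\infty$-algebras. Manco [Mc] proved a coherence theorem for such multifunctors.
- The remaining steps of the homotopy inverse in [JY3], which lead from spectra to $\Gamma$-categories, are not multifunctors.

These constructions produce categories with many non-invertible morphisms, whereas the classical inputs of $K$-theory are groupoids. The preprint [FK] asserts that symmetric monoidal groupoids realize all connective spectra, and deduces this from the fibrant objects of a transferred model structure. The $\Gamma$-spaces of those objects are very special and are levelwise nerves of groupoids, so their spectra have only $\pi_0$ and $\pi_1$. That route therefore cannot give the assertion, and we do not use it. For stable $\infty$-categories there is a non-multiplicative realization theorem [RSW].

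**Definitions.** "Category" and "groupoid" mean ordinary ones. Write $|c|$ for the classifying space of $c$ and $c^\simeq$ for its maximal subgroupoid. A *weak equivalence* is a functor inverted by $|-|$.

Let $\mathrm{SM}$ be the $\infty$-category of small symmetric monoidal $\infty$-categories $(c,\oplus,0)$ and strong monoidal functors. Give it the tensor product $\otimes$ of Gepner–Groth–Nikolaus [GGN]. Segal's $K$-theory, the group completion of $|c|$, is a symmetric monoidal functor $K\colon \mathrm{SM}\to\mathrm{Sp}_{\ge0}$.

For a small $\infty$-operad $O$, put $\mathrm{Rig}_O=\mathrm{Alg}_O(\mathrm{SM})$. The full subcategories $\mathrm{Rig}_O(\mathrm{Cat})$, $\mathrm{Rig}_O(\mathrm{Gpd})$ and $\mathrm{Rig}_O(\mathcal S)$ consist of the algebras whose value at every colour is a category, a groupoid, or a space. For $O=E_1,E_2,E_\infty$, this is the formulation in [GGN] of plain, braided and symmetric rig (or bimonoidal) categories. In particular, **all distributivity maps are invertible**.

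Call $O$ *aspherical* if every space of operations $O(o_1,\dots,o_r;o)$ is a 1-type. Examples are $E_1$, $E_2$, $E_\infty$, and all ordinary multicategories.

A symmetric monoidal groupoid *has negatives* if it admits endofunctors $m,z$ and a natural isomorphism
$$x\oplus m(x)\oplus z(x)\cong z(x).$$
For a rig groupoid with a multiplicative unit, this says exactly that $-1\in K_0$ is the class of an object. Let $\mathrm{Rig}_O(\mathrm{Gpd})^{\rm neg}$ be the full subcategory of algebras that have negatives at every colour.

A functor $\mathcal C\to\mathcal D$ is a *localization* if it induces an equivalence of $\infty$-categories $\mathcal C[W^{-1}]\simeq\mathcal D$, where $W$ is the class of morphisms it inverts. This is an equivalence of homotopy theories in the sense of [JY1].

**Theorem A.** *For every aspherical $O$, the functor*
$$K\colon \mathrm{Rig}_O(\mathrm{Gpd})^{\rm neg}\longrightarrow \mathrm{Alg}_O(\mathrm{Sp}_{\ge0})$$
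*is a localization. In particular, every connective $E_\infty$-, $E_2$- or $E_1$-ring spectrum is, with its ring structure, the $K$-theory of a symmetric, braided or plain rig groupoid, respectively.*

For example, $ku$, $MU$ and $tmf$ are $K$-theory spectra of symmetric rig groupoids that carry no topology. Other choices of $O$ realize rings together with modules, and diagrams indexed by any small category.

**Theorem B.** *For every aspherical $O$, both functors*
$$|-|\colon\mathrm{Rig}_O(\mathrm{Cat})\to\mathrm{Rig}_O(\mathcal S),\qquad K\colon\mathrm{Rig}_O(\mathrm{Cat})\to\mathrm{Alg}_O(\mathrm{Sp}_{\ge0})$$
*are localizations.*

**Theorem C.** *The functor $K$ from all small symmetric monoidal groupoids to $\mathrm{Sp}_{\ge0}$ is a localization.*

Theorems A and C are stable analogues of the Kan–Thurston theorem [KT]. Some restriction on $O$ is necessary, since an $E_3$-rig category is automatically symmetric. For general $O$, I do not know whether Theorem A remains a localization when groupoids without negatives are included. Ring structures on $K$-theory are always those of [GGN]; I do not compare them with point-set machines.

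**Method.** Section 3 realizes a simplicial rig category by a single rig category. A Grothendieck construction gives lax distributivity, and the free functor of [JY1] then makes it invertible. This two-step pattern follows [Man, El]. Section 5 contains the main new step. After repeatedly adjoining ind- and pro-objects to a category with negatives, one can discard all non-invertible morphisms without changing $K$-theory. The proof is an Eilenberg swindle. The construction preserves finite products, and hence rig structures.

## 2. Tools

We use the following standard results.

**(T1) Tensor products** [GGN, §§4–5]. The tensor product on $\mathrm{SM}$ is the unique closed symmetric monoidal structure for which the free functor
$$\mathrm{Sym}\colon\mathrm{Cat}_\infty\to\mathrm{SM},\qquad \mathrm{Sym}(A)=\coprod_r (A^r)_{h\Sigma_r},$$
is symmetric monoidal. Finite products and coproducts in $\mathrm{SM}$ agree. The functors $\mathrm{SM}\to\mathrm{CMon}(\mathcal S)\to\mathrm{Sp}_{\ge0}$, whose composite is $K$, are symmetric monoidal and have fully faithful right adjoints.

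**(T2) Monoidal straightening** [Ra]. Let $B$ be a small symmetric monoidal category, and give $\mathrm{Fun}(B,\mathrm{Cat}_\infty)$ the Day convolution. Its $O$-algebras are the lax $O$-monoidal functors $B\to\mathrm{Cat}_\infty$. They correspond to the $O$-monoidal functors $M\to B$ that are cocartesian fibrations at each colour and for which the operations of $O$ preserve cocartesian morphisms.

**(T3) Diagrams** [HA, 2.4.3.18]. For a small category $P$, put $O_P=P^{\sqcup}\times_{\mathrm{Fin}_*}O$. Then $\mathrm{Alg}_{O_P}(\mathcal C)\simeq\mathrm{Fun}(P,\mathrm{Alg}_O(\mathcal C))$. The spaces of operations of $O_P$ are
$$O(o_1,\dots,o_r;o)\times\prod_i P(p_i,p).$$
Thus $O_P$ is aspherical, or an ordinary multicategory, whenever $O$ is.

**(T4) Envelopes** [HA, §2.2.4]. Let $\mathrm{Act}\subset\mathrm{Fun}([1],\mathrm{Fin}_*)$ be the full subcategory of active maps. The free symmetric monoidal $\infty$-category on an $\infty$-operad $M\to\mathrm{Fin}_*$ is
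$$\mathrm{Env}(M)=M\times_{\mathrm{Fin}_*}\mathrm{Act}.$$
The pullback uses the source of an active map, and the projection to $\mathrm{Fin}_*$ uses its target. A morphism is cocartesian exactly when its image in $M$ is inert. For an ordinary multicategory this is an ordinary category, namely the free construction $F$ of [JY1].

For $c\in\mathrm{SM}$, the counit $\varepsilon\colon\mathrm{Env}(c)\to c$ sends a tuple to its sum. The inclusion $\rho$ of tuples of length one is right adjoint to $\varepsilon$, and $\varepsilon\rho\simeq\mathrm{id}$. So $\varepsilon$ is a weak equivalence.

**(T5) The Rezk nerve** [MG]. Suppose $\mathcal C\to\mathcal D$ inverts a subcategory $W$. Let $\mathrm{Fun}([n],\mathcal C)^W$ have the pointwise $W$-maps as its morphisms. If
$$|\mathrm{Fun}([n],\mathcal C)^W|\to\mathrm{Fun}([n],\mathcal D)^\simeq$$
is an equivalence for every $n$, then $\mathcal C[W^{-1}]\simeq\mathcal D$.

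We also need a description of $\otimes$ in terms of $\Gamma$-objects. Give $\mathrm{Fin}_*$ the smash product and put $\Gamma^T=\mathrm{Fin}_*(T_+,-)$. Regard $\mathrm{SM}$ as the Segal objects in $\mathrm{Fun}(\mathrm{Fin}_*,\mathrm{Cat}_\infty)$, with left adjoint $L$.

The Day internal hom from $\Gamma^T\times A$ to a Segal object $E$ is $\mathrm{Fun}(A,E(T_+\wedge-))$, which is again Segal. The objects $\Gamma^T\times A$ generate under colimits, so $L$ is a symmetric monoidal localization. Since $L(\Gamma^{\{1\}}\times A)=\mathrm{Sym}(A)$, the induced tensor product is that of (T1). In particular,
$$y\colon\mathrm{Fin}_*^{op}\to\mathrm{SM},\qquad T_+\mapsto L\Gamma^T=\mathrm{Sym}(T),$$
is symmetric monoidal.

An $O$-rig category is therefore a lax $O$-monoidal functor $\mathrm{Fin}_*\to\mathrm{Cat}$ satisfying the Segal condition at every colour. Here $\mathrm{Cat}$ is the $(2,1)$-category of small categories. This gives:

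**(T6)** Endofunctors of $\mathrm{Cat}$ that preserve finite products induce endofunctors of $\mathrm{Rig}_O(\mathrm{Cat})$. Natural transformations between them induce natural maps of $O$-rigs.

## 3. Realizing simplicial rig categories

**Proposition 3.1.** *There is a functor $C\colon\mathrm{Fun}(\Delta^{op},\mathrm{Rig}_O)\to\mathrm{Rig}_O$ with a natural weak equivalence of $O$-rigs*
$$C(X)\to\operatorname{colim}X.$$
*If every $X_n$ is an $O$-rig category, then so is $C(X)$.*

*Proof.* **Step 1: making distributivity invertible.** Define a *lax $O$-rig* to be an $O$-monoidal functor $M\to\mathrm{Fin}_*$ such that:

- each $M_o\to\mathrm{Fin}_*$ is a symmetric monoidal $\infty$-category;
- the operations of $O$ send tuples of inert morphisms to inert morphisms.

Morphisms of lax $O$-rigs are $O$-monoidal functors over $\mathrm{Fin}_*$ that are symmetric monoidal at each colour. By (T2), $O$-rigs are the lax $O$-rigs whose operations preserve all cocartesian morphisms.

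A smash product of active maps is active. Hence, for a lax $O$-rig $M$, the pullback $\mathrm{Env}(M)$ and its projection to $\mathrm{Fin}_*$ are $O$-monoidal. Its cocartesian morphisms are those with inert image in $M$, and the operations preserve these. Thus $\mathrm{Env}$ is a functor from lax $O$-rigs to $O$-rigs.

If $E$ is an $O$-rig, then $\varepsilon\colon\mathrm{Env}(E)\to E$ is naturally a map of $O$-rigs. Indeed, $\mathrm{Env}(E)$ is equivalent to the full subcategory of the arrow category of the total category of $E$ spanned by the cocartesian arrows over active maps. This subcategory is closed under the operations of $O$, and the equivalence is $O$-monoidal. The functor $\varepsilon$ is evaluation at the target. It is $O$-monoidal, and it preserves cocartesian morphisms by their cancellation property.

**Step 2: enlarging the indexing category.** Let $\mathcal U$ be a skeleton of the category of finite weakly contractible simplicial sets, and put $J=\mathcal U^{op}$. The category $J$ has finite coproducts and initial object $\Delta^0$, so it is sifted. The inclusion $\Delta^{op}\subset J$ is cofinal, because each $\Delta_{/U}$ is weakly contractible.

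Extend a simplicial object $X$ to $J$ by right Kan extension:
$$X(U)=\lim_{\Delta^n\to U}X_n.$$
Then $X(\Delta^n)=X_n$. Constant objects extend to constant objects. If the $X_n$ are categories, so are the $X(U)$.

Give $V=\mathrm{Fun}(J,\mathrm{SM})$ the pointwise tensor product, and put $Q_U=\mathrm{Sym}(\mathcal U(-,U))\in V$. Then $Q_{\Delta^0}$ is the unit, and
$$Q_U\otimes Q_{U'}\simeq Q_{U\times U'},\qquad \operatorname{colim}_JQ_U\simeq\mathrm{Sym}(*).$$
The functor $\operatorname{colim}_J\colon V\to\mathrm{SM}$ is symmetric monoidal because $J$ is sifted. Form the pullback $V\times_{\mathrm{SM}}\mathrm{Fin}_*^{op}$ along this functor and $y$. Let $B^{op}$ be its full subcategory on the objects
$$\Big(\bigoplus_{t\in T}Q_{U_t},\ T_+\Big).$$
This is a symmetric monoidal subcategory, so the projections give symmetric monoidal functors
$$q\colon B^{op}\to V,\qquad \pi\colon B\to\mathrm{Fin}_*.$$

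We compute the morphisms of $B$. By the Yoneda lemma,
$$\mathrm{Map}_V\Big(\bigoplus_{s\in S}Q_{U'_s},\bigoplus_{t\in T}Q_{U_t}\Big)\simeq\prod_{s,t}\mathrm{Sym}(\mathcal U(U'_s,U_t)).$$
This is a groupoid of matrices of labelled finite sets, and $\operatorname{colim}_J$ forgets the labels. For $f\colon T_+\to S_+$, the matrix $y(f)$ has a singleton in position $(s,t)$ when $f(t)=s$, and is empty elsewhere.

Consequently $B$ is an ordinary category. A morphism $(U_t)_{t\in T}\to(U'_s)_{s\in S}$ consists of a pointed map $f\colon T_+\to S_+$ and maps $U'_{f(t)}\to U_t$ for all $t$ with $f(t)\ne *$. Thus $\pi$ is the cocartesian fibration describing $J$ under coproduct. Its inert morphisms correspond under $q$ to inclusions of a subset of the summands, so they are closed under tensor product.

**Step 3: a lax rig.** By the universal property of Day convolution, $q$ and $\mathrm{const}\circ\mathrm{Sym}$ extend to a symmetric monoidal left adjoint
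$$q_!\colon\mathrm{Fun}(B,\mathrm{Cat}_\infty)\to V.$$
Its right adjoint $q^*$ is lax symmetric monoidal and is given by
$$(q^*X)\big((U_t)_t\big)=\prod_tX(U_t).$$
By the definition of $B$, the symmetric monoidal left adjoints $\operatorname{colim}_J\circ q_!$ and $L\circ\pi_!$ agree on $B^{op}$. They also agree on $\mathrm{Cat}_\infty$, so they are equivalent. Passing to right adjoints gives a lax symmetric monoidal equivalence
$$q^*(\mathrm{const}\,E)\simeq\pi^*E.\tag{1}$$

Now let $X$ be a simplicial $O$-rig. Apply (T2) to $q^*X$ to obtain $O$-monoidal functors
$$M(X)\to B\to\mathrm{Fin}_*.$$
At each colour the composite is a cocartesian fibration whose fibre over $T_+$ is $(\int_JX)^T$. It is therefore a symmetric monoidal $\infty$-category. Its objects are pairs $(U,x)$ with $x\in X(U)$. A morphism $(U,x)\to(U',x')$ is a map $\varphi\colon U'\to U$ together with a morphism $\varphi^*x\to x'$. The unit is $(\Delta^0,0)$, and
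$$(U,x)\oplus(U',x')=(U\times U',\ \mathrm{pr}_1^*x\oplus\mathrm{pr}_2^*x').\tag{2}$$

The inert morphisms of $M(X)$ are the cocartesian lifts of inert morphisms of $B$. The operations of $O$ preserve these, by (T2) and Step 2. Hence $M(X)$ is a lax $O$-rig. If the $X_n$ are categories, then so is $M(X)$, being a Grothendieck construction of categories over a category.

**Step 4: the homotopy type.** Put $E=\operatorname{colim}X$. By (1), there is a natural map of lax $O$-rigs
$$M(X)\to M(\mathrm{const}\,E)=B\times_{\mathrm{Fin}_*}E\to E.\tag{3}$$
Sifted colimits of $O$-rigs are computed on underlying $\infty$-categories. So on classifying spaces, (3) is the equivalence
$$|M(X)|\simeq\operatorname{colim}_J|X(U)|\simeq\operatorname{colim}_{\Delta^{op}}|X_n|\simeq|E|.$$

Define $C(X)=\mathrm{Env}(M(X))$. By Step 1 we have maps of $O$-rigs $C(X)\to\mathrm{Env}(E)\to E$. Both are weak equivalences by (T4). If $M(X)$ is a category, so is its envelope. ∎

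## 4. Proof of Theorem B

From now on $O$ is aspherical.

**Lemma 4.1.** *Every $E\in\mathrm{Rig}_O$ admits an augmented simplicial object $X\to E$ such that each $X_n$ is an $O$-rig category and $\operatorname{colim}X\to E$ is a weak equivalence.*

*If $E\in\mathrm{Rig}_O(\mathcal S)$, we may take each $X_n$ free on a family of sets, with $X_0\to E$ and $X_1\to X_0\times_EX_0$ surjective on $\pi_0$.*

*Proof.* We use [HA, 7.2.1.4]. Given a set of objects in a presentable $\infty$-category, it provides for every $E$ an augmented simplicial object $X\to E$ with two properties:

- Each $X_n$ is the coproduct of its latching object with a coproduct of the given objects. Inductively, $X_n$ is itself a coproduct of the given objects.
- Mapping any of the given objects into $X\to E$ yields a hypercover of spaces.

Apply this to the free $O$-rigs on the categories $[k]$, placed at each colour $o$. Hypercovers of spaces are colimit diagrams, so
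$$\operatorname{colim}_n\mathrm{Map}([k],X_{n,o})\simeq\mathrm{Map}([k],E_o).$$
Taking the colimit over $k$ gives $\operatorname{colim}_n|X_{n,o}|\simeq|E_o|$.

Each $X_n$ is free on a family of categories $(A_o)$. By (T1), its value at $o$ is
$$\mathrm{Sym}\Big(\coprod_r\Big(\coprod_{o_1,\dots,o_r}O(o_1,\dots,o_r;o)\times A_{o_1}\times\dots\times A_{o_r}\Big)_{h\Sigma_r}\Big).$$
Homotopy orbits of a discrete group acting on a category form a category. Since $O$ is aspherical, this value is a category.

For the last assertion, use only $k=0$. ∎

Combining this lemma with Proposition 3.1 gives:

**Corollary 4.2.** *Every $E\in\mathrm{Rig}_O$ receives a weak equivalence from an $O$-rig category.*

*Proof of Theorem B.* For $Y\in\mathrm{Rig}_O(\mathcal S)$, let $\mathrm{Res}(Y)$ be the full subcategory of $(\mathrm{Rig}_O)_{/Y}$ on the weak equivalences $c\to Y$ with $c$ an $O$-rig category. We show that $\mathrm{Res}(Y)$ is weakly contractible.

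By Corollary 4.2 it has an object $c'$. Let $c\colon P\to\mathrm{Res}(Y)$ be a functor from a small category, and form the diagram
$$E(p)=c(p)\times_Yc'$$
in $\mathrm{Rig}_O$. The functor $|-|$ preserves fibre products over a space $Y_o$. Indeed, under $(\mathrm{Cat}_\infty)_{/Y_o}\simeq\mathrm{Fun}(Y_o,\mathrm{Cat}_\infty)$ it is computed pointwise, and it preserves finite products. So both projections from $E(p)$ are weak equivalences.

Apply Corollary 4.2 to the aspherical operad $O_P$. It gives a diagram $c''$ of $O$-rig categories and a weak equivalence $c''\to E$. We obtain natural transformations
$$c\longleftarrow c''\longrightarrow\mathrm{const}\,c'$$
of functors $P\to\mathrm{Res}(Y)$. Hence $|P|\to|\mathrm{Res}(Y)|$ is null-homotopic.

Every finite simplicial set receives a weak homotopy equivalence from the nerve of a small category, namely its category of simplices. Thus every map from a finite simplicial set to $\mathrm{Res}(Y)$ is null-homotopic on realizations. So $\mathrm{Res}(Y)$ is weakly contractible.

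Let $W$ denote the weak equivalences. The fibre of
$$|\mathrm{Rig}_O(\mathrm{Cat})^W|\to\mathrm{Rig}_O(\mathcal S)^\simeq$$
over $Y$ is $|\mathrm{Res}(Y)|$, so this map is an equivalence. The same holds with $O_{[n]}$ in place of $O$. By (T3) and (T5), $|-|$ is a localization. The case $n=1$ also shows that every morphism of $\mathrm{Rig}_O(\mathcal S)$ is equivalent to the image of a morphism of $O$-rig categories.

By (T1), group completion $\mathrm{Rig}_O(\mathcal S)\to\mathrm{Alg}_O(\mathrm{Sp}_{\ge0})$ has a fully faithful right adjoint, so it is a localization. The morphisms it inverts all lift to $\mathrm{Rig}_O(\mathrm{Cat})$. Therefore the composite $K$ is a localization. ∎

## 5. Discarding non-invertible morphisms

For functors $a$ and $b$, write $a\sim b$ if they are joined by a finite zigzag of natural transformations. Sums of functors are pointwise.

**Definition 5.1.** A symmetric monoidal category $c$ *has negatives* if there are endofunctors $m,a,z$ of its underlying category, with $\mathrm{id}\oplus m\sim a$, and a natural transformation $z\oplus a\to z$.

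These functors need not be monoidal. For groupoids this is the definition in the introduction. The condition holds whenever $\mathrm{id}\oplus m\sim0$, by taking $a=z=0$.

Let $\mathrm{Ind}(c)$ be the category of ind-objects indexed by $\mathbb N$. It is the full subcategory of presheaves on $c$ spanned by colimits of sequences of representables, and it is essentially small. Put $\mathrm{Pro}(c)=\mathrm{Ind}(c^{op})^{op}$.

Both constructions are 2-functors preserving finite products, as one sees from the formula
$$\mathrm{Hom}\big((x_i),(y_j)\big)=\lim_i\operatorname{colim}_j\mathrm{Hom}(x_i,y_j).$$
The full embedding $c\to\mathrm{Ind}(c)$ is a weak equivalence by Quillen's Theorem A, since the slices $c_{/x}$ are filtered. Dually, so is $c\to\mathrm{Pro}(c)$.

Define
$$c_0=c,\qquad c_{k+1}=\mathrm{Pro}(\mathrm{Ind}(c_k)),\qquad \hat c=\operatorname{colim}_kc_k,\qquad \Phi(c)=\hat c^{\,\simeq}.$$
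We regard each $c_k$ as a replete full subcategory of $\hat c$. All these constructions preserve finite products. By (T6), for an $O$-rig category $c$ we get natural maps of $O$-rigs
$$c\longrightarrow\hat c\longleftarrow\Phi(c).$$
The first is a weak equivalence. If $c$ is a groupoid, both are equivalences of categories.

**Theorem 5.2.** *If a symmetric monoidal category $c$ has negatives, then $\Phi(c)$ has negatives, and $K(\Phi(c))\to K(\hat c)$ is an equivalence.*

*Proof.* Applying Ind and Pro to the data of Definition 5.1 shows that each $c_k$ has negatives. Denote its endofunctors by $m_k,a_k,z_k$.

Let $I$ be a small category. Call a functor $I\to\hat c$ *bounded* if it lands in some $c_k$. Call a bounded functor $b$ *absorbable* if $w\oplus b\cong w$ for some bounded functor $w$.

**(i)** *If $v$ and $b$ are bounded, and there is a natural transformation $v\to v\oplus b$ or $v\oplus b\to v$, then $b$ is absorbable.*

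Suppose first that we have $\theta_0\colon v\to v\oplus b$, with values in $c_k$. Put
$$v_0=v,\qquad v_{j+1}=v_j\oplus b,\qquad \theta_{j+1}=\theta_j\oplus\mathrm{id}_b.$$
The sequence $(v_j,\theta_j)$ defines a functor $w\colon I\to\mathrm{Ind}(c_k)$. Sums of ind-objects are termwise, so $w\oplus b$ is represented by the same sequence with its first term deleted. Hence $w\oplus b\cong w$. In the second case, use the corresponding tower and pro-objects.

**(ii)** *If $b\to b'$ is a natural transformation of bounded functors, then $b$ is absorbable if and only if $b'$ is.*

If $w$ absorbs $b$, apply (i) to $w\cong w\oplus b\to w\oplus b'$. If $w$ absorbs $b'$, apply (i) to $w\oplus b\to w\oplus b'\cong w$.

**(iii)** *For every $x\colon I\to c_k$, the functor $x\oplus m_kx$ is absorbable.*

The functor $a_kx$ is absorbable by (i). Since $x\oplus m_kx\sim a_kx$ through functors to $c_k$, the claim follows from (ii).

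Apply (iii) to the inclusion of each component of the groupoid $\Phi(c)$. Functors on a groupoid can be defined one component at a time, and they land in the maximal subgroupoid of their target. So $\Phi(c)$ has negatives.

Now put $D_n=\mathrm{Fun}([n],\hat c)^\simeq$. This is a simplicial symmetric monoidal groupoid with $D_0=\Phi(c)$ and with realization $|\hat c|$. Therefore
$$K(\hat c)\simeq\operatorname{colim}_nK(D_n).$$
It suffices to show that each constant-diagram functor $s\colon D_0\to D_n$ is a $K$-equivalence. Let $e\colon D_n\to D_0$ be evaluation at $0$. Both functors are symmetric monoidal and $es=\mathrm{id}$, so it suffices to show that $K(se)$ is an equivalence.

Let $\iota\colon H\to D_n$ be the inclusion of a component. All diagrams in $H$ take values in a single $c_k$. Consider the functors
$$x,x_0\colon H\times[n]\to c_k,\qquad x(d,i)=d_i,\quad x_0(d,i)=d_0.$$
There is a natural transformation $x_0\to x$. By (iii), $x_0\oplus m_kx_0$ is absorbable. By (ii), so is $x\oplus m_kx_0$.

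Because $H$ is a groupoid, a functor $H\times[n]\to\hat c$ is the same thing as a functor $H\to D_n$. Let $\mu\colon H\to D_n$ correspond to $m_kx_0$. We have found functors $w,w'\colon H\to D_n$ with
$$w\oplus se\iota\oplus\mu\cong w,\qquad w'\oplus\iota\oplus\mu\cong w'.$$

Let $\gamma\colon|D_n|\to\Omega^\infty K(D_n)$ be the group completion map. In the abelian group $[\,|H|,\Omega^\infty K(D_n)]$, these isomorphisms give
$$[\gamma se\iota]=-[\gamma\mu]=[\gamma\iota].$$
This holds for every component, so $\gamma se\simeq\gamma$ as maps of spaces. The infinite loop map $f=\Omega^\infty K(se)$ therefore satisfies $f\gamma\simeq\gamma$.

By the group completion theorem [MS],
$$H_*(\Omega^\infty K(D_n);\mathbb Z)=H_*(|D_n|;\mathbb Z)[\pi_0(D_n)^{-1}].$$
The ring endomorphism $f_*$ fixes the image of $H_*(|D_n|;\mathbb Z)$, so it is the identity. A homology equivalence between infinite loop spaces is an equivalence. Thus $f$ is an equivalence, and so is the map $K(se)$ of connective spectra. ∎

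In particular, $\Phi$ preserves $K$-equivalences between categories with negatives.

## 6. Proofs of Theorems A and C

It remains to adjoin negatives naturally. A ring completion of rig categories was first constructed in [BDRR]. We use a different one, based on Proposition 3.1.

Apply Lemma 4.1 to $\Omega^\infty\mathbb S$, first as an $E_\infty$-rig and then as an $E_1$-rig. This gives simplicial rig groupoids $\Lambda$ and $\Lambda'$, each with colimit $\Omega^\infty\mathbb S$. Additively,
$$\Lambda_n=\mathrm{Sym}(Y_n),\qquad\Lambda'_n=\mathrm{Sym}(Y'_n),$$
where $Y_n$ is a groupoid and $Y'_n$ is a *set*, namely a free monoid. By the surjectivity statements of Lemma 4.1, each of $\Lambda$ and $\Lambda'$ has a vertex $\nu$ over $-1$, and an edge $h$ whose endpoints are isomorphic to $1\oplus\nu$ and $0$.

**Lemma 6.1.**

1. *If $c$ has negatives, then so do $\mathrm{Env}(c)$ and $M(\mathrm{const}\,c)=J\times c$.*
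2. *Let $X$ be a simplicial symmetric monoidal category that is a left module over $\Lambda$ or $\Lambda'$. Then $M(X)$ and $C(X)$ have negatives.*

*Proof.* (1) Let $m,a,z$ be as in Definition 5.1. On $\mathrm{Env}(c)$, use $\rho m\varepsilon$, $\rho a\varepsilon$ and $\rho z\varepsilon$. Since $\varepsilon$ is strong monoidal, the unit $\mathrm{id}\to\rho\varepsilon$ gives
$$\mathrm{id}\oplus\rho m\varepsilon\to\rho(\mathrm{id}\oplus m)\varepsilon\sim\rho a\varepsilon,$$
$$\rho z\varepsilon\oplus\rho a\varepsilon\to\rho(z\oplus a)\varepsilon\to\rho z\varepsilon.$$
The category $J$ has negatives because its monoidal unit is initial, so that $\mathrm{id}\sim0$. A product of two categories with negatives has negatives.

(2) The argument is the same for both rigs, so take $\Lambda$. Passing to limits makes $X(U)$ a $\Lambda(U)$-module, naturally in $U$. For $(U',\lambda)\in M(\Lambda)$, define an endofunctor of $M(X)$ by
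$$\langle U',\lambda\rangle(U,x)=(U'\times U,\ \mathrm{pr}_1^*\lambda\cdot\mathrm{pr}_2^*x).$$
This is functorial in $(U',\lambda)$. Put $m=\langle\Delta^0,\nu\rangle$. There is a zigzag
$$\mathrm{id}\oplus m\to\langle\Delta^0,1\oplus\nu\rangle\leftarrow\langle\Delta^1,h\rangle\to\langle\Delta^0,0\rangle\leftarrow0.$$
The first arrow comes from (2) and the diagonal $U\to U\times U$. The middle two come from the endpoints of $h$. The last comes from $U\to\Delta^0$. So $M(X)$ has negatives, and by (1) so does $C(X)$. ∎

*Proof of Theorem A.* Regard $\Lambda$ as a simplicial $O$-rig through the map $O\to E_\infty$. For an $O$-rig category $d$, put
$$R_0(d)=C(\mathrm{const}\,\mathrm{Env}(d)),\qquad R(d)=C(\Lambda\otimes\mathrm{Env}(d)).$$
The tensor product of $O$-rigs is formed colour by colour.

First we check that $R(d)$ is an $O$-rig category. Fix a colour, and regard the value of $d$ there as a multicategory, still written $d$. For $E\in\mathrm{SM}$, (T1), (T3) and (T4) give natural equivalences
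$$\mathrm{Map}_{\mathrm{SM}}(\mathrm{Sym}(Y_n)\otimes\mathrm{Env}(d),E)\simeq\mathrm{Fun}(Y_n,\mathrm{Alg}_d(E))^\simeq\simeq\mathrm{Map}_{\mathrm{SM}}(\mathrm{Env}(d_{Y_n}),E).$$
Thus $\Lambda_n\otimes\mathrm{Env}(d)$ is the envelope of the ordinary multicategory $d_{Y_n}$, and hence is a category. Proposition 3.1 now shows that $R(d)$ is an $O$-rig category.

Proposition 3.1, the counit $\varepsilon$, and the unit of $\Lambda$ give natural maps
$$d\longleftarrow R_0(d)\longrightarrow R(d).\tag{4}$$
The left map is a weak equivalence. The functor $K$ is symmetric monoidal and preserves colimits, so the right map induces the equivalence $K(d)\to\mathbb S\otimes K(d)$. By Lemma 6.1, $R(d)$ always has negatives, and $R_0(d)$ has negatives whenever $d$ does.

By Theorem 5.2 we obtain a functor
$$\Psi=\Phi R\colon\mathrm{Rig}_O(\mathrm{Cat})\to\mathrm{Rig}_O(\mathrm{Gpd})^{\rm neg}$$
and a natural zigzag of $K$-equivalences of $O$-rig categories
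$$d\leftarrow R_0(d)\to R(d)\to\widehat{R(d)}\leftarrow\Psi(d).$$
In particular, $\Psi$ preserves $K$-equivalences.

If $G$ is an $O$-rig groupoid with negatives, then all three terms of (4) for $d=G$ have negatives. Applying $\Phi$ gives a natural zigzag of $K$-equivalences inside $\mathrm{Rig}_O(\mathrm{Gpd})^{\rm neg}$:
$$G\simeq\Phi(G)\leftarrow\Phi R_0(G)\to\Psi(G).$$

So $\Psi$ and the inclusion $\mathrm{Rig}_O(\mathrm{Gpd})^{\rm neg}\subset\mathrm{Rig}_O(\mathrm{Cat})$ become inverse equivalences once $K$-equivalences are inverted. Theorem A now follows from Theorem B. The realization statement follows because a localization is essentially surjective. ∎

*Proof of Theorem C.* Let $G$ be any symmetric monoidal groupoid. Since $Y'_n$ is a set,
$$\Lambda'_n\otimes G\simeq\bigoplus_{Y'_n}G.$$
This is a filtered colimit of finite products of copies of $G$, so it is a groupoid. Hence $N(G)=M(\Lambda'\otimes G)$ is a symmetric monoidal category, and it has negatives by Lemma 6.1.

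The initial object of $J$ and the unit of $\Lambda'$ give a natural strong symmetric monoidal functor
$$G\to J\times G=M(\mathrm{const}\,G)\to N(G).$$
By (3), it induces the equivalence $K(G)\to\mathbb S\otimes K(G)$. Because $G$ is a groupoid, the composite $G\to\widehat{N(G)}$ factors through $\Phi N(G)$. By Theorem 5.2,
$$G\to\Phi N(G)$$
is a natural $K$-equivalence to a groupoid with negatives.

The inclusion of groupoids with negatives into all symmetric monoidal groupoids therefore becomes an equivalence once $K$-equivalences are inverted. Theorem A for the trivial operad finishes the proof. ∎
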